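\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\gap}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\bL}{\overline L}
\newcommand{\bZ}{\overline Z}
\newcommand{\bmu}{\overline\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\title{Optimal Convergence Rates of Distributed Nesterov-like Gradient Methods on Every Random Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast $N$ nodes can minimize a sum $\sum_{i=1}^N f_i(x)$, $x\in\R^d$, of private smooth convex costs over an independent, identically distributed random network that is connected on average. For costs with bounded gradients, Jakoveti\'c, Xavier, and Moura obtained the rate $O(1/\K^{2-\xi})$ in the number $\K$ of communication rounds. Their bound, like later bounds for changing networks, depends on a spectral gap. We determine the optimal rate on \emph{every} such network, up to absolute constants. Let $\bL$ be the average of the nodes' gradient Lipschitz constants, $R$ the initial distance to a solution, and $D$ the largest expected time for a flooded message to travel from one node to another. Once $\K$ exceeds a constant multiple of $D\log N$, the optimal worst-case expected gap of linear-span gradient methods is $\Theta(\bL R^2D^2/\K^2)$. Bounded gradients are not needed. The method that attains this rate combines network coding with a nested gradient estimator. Each of its messages has two $d$-dimensional vectors and a header of $O(N^2)$ numbers, while the lower bound allows messages of any size. We also give a gossip method without headers, whose $O(1/\K^2)$ rate has the best possible dependence on two spectral parameters of the network. In an example with independent link failures, the coded method improves on this spectral bound by a factor of order $\sqrt N$ in the number of rounds.
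\end{abstract}

\noindent\textbf{Keywords:} Distributed optimization, random networks, optimal convergence rate, Nesterov gradient, network coding.

\section{Introduction}

Each of $N$ nodes holds a convex cost $f_i:\R^d\to\R$ with Lipschitz continuous gradient, and all nodes want a minimizer of $f=\sum_i f_i$. They communicate in rounds. The links available in a round are random, because of failures or of a randomized protocol, and are described by independent, identically distributed (i.i.d.) weight matrices $W(t)$.

For this problem, Jakoveti\'c, Xavier, and Moura~\cite{JXM} give two methods, in which each node broadcasts $2d$ numbers per round. Both require bounded gradients. The first, mD--NG, has expected optimality gap $O(\log\K/\K)$ after $\K$ rounds. The second, mD--NC, has gap $O(1/k^2)$ after $k$ gradient evaluations and
\[
\K=O\!\left(\frac{k\log(Nk)}{1-\bmu}\right)\ \text{rounds},\qquad
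\bmu:=\left\|\E[W(t)^2]-\tfrac1N\one\one^\top\right\|^{1/2}.
\]

In this paper, we find the optimal rate for each individual network of this model. Let $D$ be the largest, over pairs of nodes $i,j$, of the expected number of rounds that a message flooded from $i$ needs to reach $j$. Let $\bL$ be the average, and $L$ the largest, of the Lipschitz constants $L_i$ of the $\nabla f_i$, and let $R$ bound the initial distance to a solution. Our main method, D--NS (Distributed Nesterov with coded Sums), has normalized gap $O(\bL R^2/k^2)$ after $O(k)$ gradient evaluations per node and
\[
\K=O\big(D\,(k+\log N)\big)\ \text{rounds}.
\]
Conversely, on every network and for every $\K\ge2D$, there are costs on which all linear-span methods have gap $\Omega(\bL R^2D^2/\K^2)$. The constants are absolute, links may be arbitrarily correlated within a round, and gradients may be unbounded. The precise statement is Corollary~\ref{cor:main}.

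The difficulty is that a fast route through a random network is known only after it has disappeared. Flooding finds such routes, but flooding all gradients takes $Nd$ numbers per message, and flooding partial sums counts some terms more than once. We resolve this in two steps. First, nodes flood random linear combinations, and a root node decides \emph{afterwards} how the received combinations should be regrouped. This gives the exact sum of any $b$ local vectors in $O(D(1+\log b))$ rounds. Second, since the cost is logarithmic in $b$, we can afford a sampled gradient estimator that is accurate enough for full acceleration and still costs only $O(D)$ rounds per iteration on average.

D--NS uses node identities and a header of $O(N^2)$ numbers, so its messages have size $O(d)$ when $d\ge N^2$. For the exact communication model of~\cite{JXM}, where a round is a multiplication of a $2d$-dimensional variable by $W(t)$, we give a simpler method, D--NT (Distributed Nesterov with Tracking). Up to additive logarithmic terms, it reaches gap $O(LR^2/k^2)$ in $O(\kappa k)$ rounds. The spectral parameter $\kappa$ is at most $4/(1-\bmu^2)$, and it is $O((1-\bmu)^{-1/2})$ when links are online independently with probabilities bounded away from zero. The dependence on $\kappa$ is optimal in the worst case over networks.

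\textbf{Brief comment on the literature}. On static networks, the optimal complexity is known in terms of the diameter, using a spanning tree, and in terms of the spectral gap, using gossip~\cite{Scaman,LiLin}. Reference~\cite{Tyurin} gives graph-specific bounds, optimal up to logarithms, for stochastic nonconvex problems on static networks with limited bandwidth.

For changing networks, the closest result is that of Li and Lin~\cite{LiLin}, who build on~\cite{QuLi}. If every product of $\gamma$ consecutive weight matrices contracts disagreement by a factor $\sigma$, their method reaches accuracy $\epsilon$ on smooth convex costs in $O(\frac{\gamma}{1-\sigma}\sqrt{L/\epsilon})$ rounds, without bounded gradients. An i.i.d.\ network need not have such a window $\gamma$. For strongly convex costs, linear dependence on the inverse spectral gap is unavoidable in the worst case over changing networks~\cite{Kovalev}. Better spectral dependence is known for pairwise random activations~\cite{Even,DADAO} and for slowly varying or Markovian networks~\cite{Metelev,WAVE}. All of these guarantees are spectral. To our knowledge, the optimal rate on an arbitrary given random network was not known.

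We use several existing ideas. D--NT combines accelerated gradient tracking with multiple consensus steps~\cite{QuLi,LiLin} and the accelerated stochastic iteration of~\cite{Gower}, which was applied to gossip in~\cite{Loizou}. We analyze momentum through its interpretation as optimistic averaging~\cite{Cutkosky,Joulani}. Random linear network coding is due to~\cite{Ho}, and~\cite{HK} uses it to disseminate all messages in a dynamic network. Our proof of linear independence follows the basis exchange argument of~\cite{Jaggi}, and the grouping of marked nodes along disjoint paths of a tree is folklore. Double counting in multipath aggregation was treated by approximate sketches in~\cite{Nath}. Nested and tree-structured gradient estimators appear in~\cite{Zhou,Asi}. The lower bound adapts the chain construction of~\cite{Nesterov,AS,Scaman} to random crossing times; see~\cite{Kovalev,YK} for deterministic changing networks. The main new elements are the coded summation protocol and its combination with a nested estimator, which together close the gap to the lower bound.

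\textbf{Paper organization}. Section~\ref{sec:NT} gives the model, D--NT, and its rate, which we prove in Sections~\ref{sec:inter} and~\ref{sec:proofNT}. Section~\ref{sec:NS} gives D--NS, its rate, and the lower bound; the proofs are in Section~\ref{sec:proofNS}. Section~\ref{sec:disc} discusses consequences and limitations, Section~\ref{sec:ex} works out two examples, and Section~\ref{sec:concl} concludes. The Appendix proves two lemmas on the weight matrices.

\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean or spectral norm, $e_i$ for the canonical vectors, $\one$ for the vector of ones, $A^+$ for the pseudoinverse, $\preceq$ for the semidefinite order, and $\log$ for the natural logarithm. A collection of local vectors $v_1,\dots,v_N\in\R^d$ is written as an $N\times d$ matrix $v$ with these rows. Its average is $\overline v:=\frac1N\sum_iv_i$, its disagreement $\widetilde v$ has rows $v_i-\overline v$, and $|v|^2:=\frac1N\sum_i\|v_i\|^2$. The matrix $\nabla F(v)$ has rows $\nabla f_i(v_i)$. In our results, the constants in $O$, $\Omega$, and $\Theta$ are absolute.

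\section{Algorithm D--NT}
\label{sec:NT}

Subsection~\ref{sub:model} sets up the model for the whole paper. Subsections~\ref{sub:NTalg} and~\ref{sub:NTrate} present D--NT and its rate.

\subsection{Problem model}
\label{sub:model}

\textbf{Random network model}. There are $N\ge2$ nodes. Link $\{i,j\}$ is \emph{online} in round $t$ if $W_{ij}(t)>0$. In each round, every node broadcasts one message over its online links.

\begin{assumption}[Random network]
\label{as:net}
The matrices $W(t)$, $t=1,2,\dots$, are i.i.d., symmetric, and stochastic. The links that are online with positive probability form a connected graph.
\end{assumption}

Let $Z(t):=(I-W(t))/2$ and $\bZ:=\E[Z(t)]$. Then $0\preceq Z(t)\preceq I$, and the null space of $\bZ$ is spanned by $\one$. Let $\lambda$ be the smallest positive eigenvalue of $\bZ$, and define
\[
\nu:=\min\left\{c:\ \E[Z(t)\bZ^+Z(t)]\preceq c\,\bZ\right\},\qquad \kappa:=\sqrt{\nu/\lambda}.
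\]
The parameter $\nu$ measures fluctuation; it equals one on a static network.

\begin{lemma}
\label{lem:param}
Under Assumption~\ref{as:net}, $1\le\nu\le1/\lambda$ and $1-\bmu^2\le4\lambda$. If links are online independently, each with probability at least $p$ and with a fixed weight when online, then $\nu\le1/p$.
\end{lemma}

\textbf{Optimization model}. The nodes minimize $f=\sum_if_i$ over $\R^d$. They share a starting point, which we take to be $0$.

\begin{assumption}[Solvability]
\label{as:sol}
The function $f$ has a minimizer $x^\star$ with $\|x^\star\|\le R$, where $R>0$.
\end{assumption}

\begin{assumption}[Smooth convex costs]
\label{as:cost}
Each $f_i$ is convex and has an $L_i$-Lipschitz gradient, where $L_i\ge0$ and $\bL:=\frac1N\sum_iL_i>0$.
\end{assumption}

Let $L:=\max_iL_i\ge\bL$. The assumptions of~\cite{JXM} imply ours, with $L_i\equiv L$. As there, we measure accuracy by the normalized gap
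\[
\gap(x):=\frac{f(x)-f(x^\star)}N .
\]
We use the following standard fact~\cite[Theorem~2.1.5]{Nesterov}. If $\varphi$ is convex with a $c$-Lipschitz gradient, $c>0$, then for all $x,y$
\begin{equation}
\label{eq:coco}
\frac{\|\nabla\varphi(x)-\nabla\varphi(y)\|^2}{2c}\le\varphi(x)-\varphi(y)-\ip{\nabla\varphi(y)}{x-y}\le\frac c2\|x-y\|^2 .
\end{equation}
In particular, $\gap(0)\le\bL R^2/2$.

\subsection{Algorithm D--NT for random networks}
\label{sub:NTalg}

\textbf{Mixing}. Let $\theta:=1/\kappa\in(0,1]$. To \emph{mix} a collection of local vectors, the nodes set both $u$ and $v$ equal to it. They then repeat the following update for $\tau:=\lceil6\kappa\rceil$ rounds and return $u$:
\begin{equation}
\label{eq:mix}
\chi=\frac{u+\theta v}{1+\theta},\qquad u^+=\chi-Z(t)\chi,\qquad v^+=(1-\theta)v+\theta\chi-\frac\theta\lambda Z(t)\chi .
\end{equation}
Each round needs only the product $W(t)\chi$. One mixing multiplies its input by a random $N\times N$ matrix $\cW$, and successive mixings are independent.

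\begin{lemma}
\label{lem:mix}
Under Assumption~\ref{as:net}, $\cW\one=\one$ and $\one^\top\cW=\one^\top$. After $t$ updates~\eqref{eq:mix} from a fixed input $u_0$, we have $\E|\widetilde u|^2\le2e^{-t/\kappa}|\widetilde u_0|^2$. In particular, $\E|\cW\widetilde u_0|^2\le|\widetilde u_0|^2/144$.
\end{lemma}

\textbf{The iteration}. Both of our methods use the same momentum step. For iterates $y(\cdot)$, gradient estimates $s(\cdot)$, and a step-size $\alpha>0$, let
\begin{equation}
\label{eq:M}
\cM_k(y,s):=y(k)+\frac{k-1}{k+2}\big(y(k)-y(k-1)\big)-\alpha\,\frac{(2k+1)s(k)-k\,s(k-1)}{k+2}.
\end{equation}
D--NT uses $\alpha=1/(16L)$ and $y(0)=y(1)=0$. It obtains $s(0)=s(1)$ by mixing $\nabla F(0)$ a number $n_0\ge0$ of times. For $k=1,2,\dots$, it sets
\begin{align}
\label{eq:NT1}
y(k+1)&=\cW(k)\,\cM_k(y,s),\\
\label{eq:NT2}
s(k+1)&=\cW(k)\,s(k)+\nabla F(y(k+1))-\nabla F(y(k)).
\end{align}
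Here $\cW(k)$ is one mixing, applied to a $2d$-dimensional variable at each node. To stop at iteration $k$, the nodes mix $y(k)$ another $n_1:=\lceil\log_{144}N\rceil$ times and call the result $x(k)$.

\subsection{Convergence rate of D--NT}
\label{sub:NTrate}

Let $\zeta^2:=\frac1N\sum_i\|\nabla f_i(0)-\frac1N\nabla f(0)\|^2$.

\begin{theorem}
\label{thm:NT}
Consider D--NT under Assumptions~\ref{as:net}--\ref{as:cost}. For all $k\ge1$,
\[
\frac1N\sum_{i=1}^N\E\,\gap(y_i(k))\le B_k:=\frac1{k(k+1)}\left(33LR^2+\frac{\zeta^2}{20L\cdot144^{n_0}}\right).
\]
Moreover, $\E\,\gap(x_i(k))\le2B_k$ at every node $i$. Computing $x(k)$ takes at most $k$ gradient evaluations per node and $\lceil6\kappa\rceil(k+n_0+n_1)$ rounds.
\end{theorem}

With $n_0=\lceil\log_{12}(1+\zeta/(LR))\rceil$, every node reaches expected gap $\epsilon$ within
\[
O\!\left(\kappa\left[\sqrt{\frac{LR^2}\epsilon}+\log N+\log\Big(1+\frac\zeta{LR}\Big)\right]\right)\ \text{rounds}.
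\]

\section{Intermediate results}
\label{sec:inter}

This section gives a deterministic inequality for the step~\eqref{eq:M} and two properties of flooding times.

\textbf{The momentum step}. Let $a_k:=\alpha k/2$ and $A_k:=a_1+\dots+a_k=\alpha k(k+1)/4$. For $k\ge1$,
\begin{equation}
\label{eq:weights}
a_{k+1}^2\le2\alpha A_k,\qquad A_{k+1}\le3A_k,\qquad A_{k+2}\le6A_k .
\end{equation}
In proofs, we write the iteration counter as a subscript.

\begin{lemma}
\label{lem:mom}
Let $y_k,s_k\in\R^d$ satisfy $y_0=y_1=0$, $s_0=s_1$, and $y_{k+1}=\cM_k(y,s)$ for $k\ge1$. Suppose that numbers $\phi_k,\rho_k$ and vectors $g_k$ satisfy $\phi_1\le R^2/(32\alpha)$ and, for $k\ge2$,
\begin{equation}
\label{eq:hyp}
\phi_k\le\ip{g_k}{y_k-x^\star},\qquad \phi_k\le\phi_{k-1}+\ip{g_k}{y_k-y_{k-1}}+\rho_k .
\end{equation}
Let $w_k:=\frac12\big((k+1)y_k-(k-1)y_{k-1}\big)$. Then, for all $n\ge1$,
\begin{equation}
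\label{eq:mom}
A_n\phi_n\le\frac{33}{64}R^2+\sum_{k=2}^n\Big[A_{k-1}\rho_k+a_k^2\|s_k-s_{k-1}\|^2-\frac14\|w_k-w_{k-1}\|^2-a_k\ip{s_k-g_k}{w_k-x^\star}\Big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $a_kw_k=A_ky_k-A_{k-1}y_{k-1}$. Adding the inequalities~\eqref{eq:hyp} with weights $a_k$ and $A_{k-1}$ therefore gives
\begin{equation}
\label{eq:tele}
A_k\phi_k-A_{k-1}\phi_{k-1}\le a_k\ip{g_k}{w_k-x^\star}+A_{k-1}\rho_k .
\end{equation}
The recursion for $y_k$ is equivalent to $w_{k+1}-w_k=a_ks_{k-1}-(a_k+a_{k+1})s_k$. Thus $z_k:=w_k-a_k(s_k-s_{k-1})$ satisfies $z_1=w_1=0$ and $z_k=z_{k-1}-a_ks_k$ for $k\ge2$. Expanding the squares,
\[
2a_k\ip{s_k}{w_k-x^\star}=\|z_{k-1}-x^\star\|^2-\|z_k-x^\star\|^2+\|w_k-z_k\|^2-\|w_k-z_{k-1}\|^2 .
\]
Also, $\|w_k-z_{k-1}\|^2\ge\frac12\|w_k-w_{k-1}\|^2-\|w_{k-1}-z_{k-1}\|^2$. Summing over $k$,
\[
\sum_{k=2}^na_k\ip{s_k}{w_k-x^\star}\le\frac{R^2}2+\sum_{k=2}^n\Big[a_k^2\|s_k-s_{k-1}\|^2-\frac14\|w_k-w_{k-1}\|^2\Big].
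\]
Now sum~\eqref{eq:tele}, write $g_k=s_k-(s_k-g_k)$, and use $A_1\phi_1\le R^2/64$.
\end{IEEEproof}

\textbf{Flooding times}. A \emph{flood} from a set of nodes $\cA$ is the growing set that starts as $\cA$ and, in each round, gains every node that has an online link to it. For nonempty disjoint sets $\cA,\cB$, let $T(\cA,\cB)\ge1$ be the number of rounds until this flood contains a node of $\cB$. Define
\[
D(\cA,\cB):=\E\,T(\cA,\cB),\qquad D:=\max_{i\ne j}D(\{i\},\{j\}).
\]
These are finite, because one can wait for the links of a fixed path in turn. They depend on the law of the online links but not on the weights. On a static network, $D$ is the diameter.

\begin{lemma}
\label{lem:flood}
The times $T(\cA,\cB)$ and $T(\cB,\cA)$ have the same distribution. Their variance is at most $D(\cA,\cB)^2$.
\end{lemma}

\begin{IEEEproof}
Reversing the order of the first $t$ rounds preserves their law and exchanges the events $\{T(\cA,\cB)\le t\}$ and $\{T(\cB,\cA)\le t\}$. Next, let $T=T(\cA,\cB)$. A flood restarted from $\cA$ after round $t$ is contained in the original flood and is independent of the first $t$ rounds. Hence $\Prob(T>t+r)\le\Prob(T>t)\Prob(T>r)$, and
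\[
\E T^2=\sum_{t\ge0}(2t+1)\Prob(T>t)\le2\sum_{t,r\ge0}\Prob(T>t+r)\le2(\E T)^2 .
\]
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:NT}}
\label{sec:proofNT}

Step~1 bounds the disagreement by the increments of the local gradients. Step~2 applies Lemma~\ref{lem:mom} to the network averages, where the same increments appear with a negative sign. Step~3 returns to individual nodes.

Fix $n\ge1$. Let $\Delta_k:=\nabla F(y_k)-\nabla F(y_{k-1})$, and set
\[
\Sigma_y^2:=\sum_{k=1}^nA_k\E|\widetilde y_k|^2,\qquad
\Sigma_s^2:=\sum_{k=1}^nA_k\E|\widetilde s_k|^2,\qquad
\Sigma_\Delta^2:=\sum_{k=2}^nA_{k-1}\E|\Delta_k|^2 .
\]
All the random variables involved are bounded. By Lemma~\ref{lem:mix}, $\sigma^2:=\E|\widetilde s_1|^2\le144^{-n_0}\zeta^2$.

\textbf{Step 1. Disagreement}. Write $[v]:=(\E|v|^2)^{1/2}$. The matrix $\cW(k)$ is independent of the variables that it multiplies. By~\eqref{eq:NT2} and Lemma~\ref{lem:mix}, $[\widetilde s_{k+1}]\le[\widetilde s_k]/12+[\Delta_{k+1}]$. Minkowski's inequality and~\eqref{eq:weights} give
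\[
\Sigma_s\le\sqrt{A_1}\,\sigma+\frac{\sqrt3}{12}\Sigma_s+\sqrt3\,\Sigma_\Delta .
\]
Since $(1-\sqrt3/12)^{-2}\le3/2$, it follows that $\Sigma_s^2\le3A_1\sigma^2+9\Sigma_\Delta^2$.

Let $h_k:=[\widetilde y_k]+\alpha[\widetilde s_k]$ for $k\ge1$, and $h_0:=0$. By~\eqref{eq:NT1}, $[\widetilde y_{k+1}]\le(2h_k+h_{k-1})/12$ for $k\ge1$. (For $k=1$, note that $\cM_1(y,s)=-\frac23\alpha s_1$.) Therefore
\[
\Sigma_y\le\frac{2\sqrt3+\sqrt6}{12}(\Sigma_y+\alpha\Sigma_s)\le\frac12(\Sigma_y+\alpha\Sigma_s),
\]
so that
\begin{equation}
\label{eq:dis}
\Sigma_y^2\le\alpha^2\big(3A_1\sigma^2+9\Sigma_\Delta^2\big).
\end{equation}

\textbf{Step 2. Network averages}. Mixing preserves averages. Hence $\overline s_k=\frac1N\sum_i\nabla f_i(y_i(k))$ and $\overline y_{k+1}=\cM_k(\overline y,\overline s)$. Consider the affine function
\[
\ell_k(x):=\frac1N\sum_{i=1}^N\Big(f_i(y_i(k))+\ip{\nabla f_i(y_i(k))}{x-y_i(k)}\Big)-\frac{f(x^\star)}N,
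\]
whose gradient is $\overline s_k$. By~\eqref{eq:coco},
\begin{equation}
\label{eq:model}
\ell_k(x)\le\gap(x)\le\ell_k(x)+\frac L2\|x-\overline y_k\|^2+\frac L2|\widetilde y_k|^2 .
\end{equation}
Let $\phi_k:=\ell_k(\overline y_k)$. Then $\phi_1=\gap(0)\le R^2/(32\alpha)$. Since $\ell_k(x^\star)\le0$, the first inequality in~\eqref{eq:hyp} holds for the averages, with $g_k=\overline s_k$.

Next, apply the left inequality of~\eqref{eq:coco} to $f_i$ with $x=y_i(k-1)$ and $y=y_i(k)$, and average over $i$:
\[
\phi_{k-1}\ge\ell_k(\overline y_{k-1})+\frac1N\sum_{i=1}^N\ip{(\Delta_k)_i}{\widetilde y_i(k-1)}+\frac{|\Delta_k|^2}{2L}
\ge\ell_k(\overline y_{k-1})+\frac{|\Delta_k|^2}{4L}-L|\widetilde y_{k-1}|^2 .
\]
This is the second inequality in~\eqref{eq:hyp}, with $\rho_k=L|\widetilde y_{k-1}|^2-|\Delta_k|^2/(4L)$. By~\eqref{eq:weights}, we also have $a_k^2\|\overline s_k-\overline s_{k-1}\|^2\le A_{k-1}|\Delta_k|^2/(8L)$. Lemma~\ref{lem:mom} and then~\eqref{eq:dis} give
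\[
A_n\E\big[\phi_n+2L|\widetilde y_n|^2\big]\le\frac{33}{64}R^2-\frac{\Sigma_\Delta^2}{8L}+2L\Sigma_y^2\le\frac{33}{64}R^2+\frac{6A_1\sigma^2}{256L},
\]
where we used $18/256\le1/8$. Dividing by $A_n=n(n+1)/(64L)$,
\begin{equation}
\label{eq:NTfinal}
\E\big[\phi_n+2L|\widetilde y_n|^2\big]\le B_n .
\end{equation}

\textbf{Step 3. Individual nodes}. Averaging~\eqref{eq:model} over $x=y_i(n)$ gives $\frac1N\sum_i\gap(y_i(n))\le\phi_n+L|\widetilde y_n|^2$. With~\eqref{eq:NTfinal}, this proves the first claim.

By~\eqref{eq:coco}, $\|\nabla\gap(y)\|^2\le2L\gap(y)$, and hence $\gap(x)\le2\gap(y)+L\|x-y\|^2$ for all $x,y$. The final $n_1$ mixings ensure $\E\|x_i(n)-\overline y_n\|^2\le N\,144^{-n_1}\E|\widetilde y_n|^2\le\E|\widetilde y_n|^2$. Using~\eqref{eq:model} at $\overline y_n$, we obtain $\E\,\gap(x_i(n))\le\E[2\phi_n+2L|\widetilde y_n|^2]\le2B_n$. This proves Theorem~\ref{thm:NT}.

\section{Algorithm D--NS}
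\label{sec:NS}

Subsection~\ref{sub:NSalg} presents the coded summation protocol and D--NS. Subsection~\ref{sub:NSrate} states the rate and the matching lower bound.

\subsection{Model and algorithm}
\label{sub:NSalg}

We keep Assumptions~\ref{as:net}--\ref{as:cost}. Nodes now know their indices and the round number, and they receive their neighbors' messages separately. Node~$1$ is the \emph{root}, and it knows $L_1,\dots,L_N$. The weights $W_{ij}(t)$ are not used.

\textbf{Coded sums}. The root has a point $y\in\R^d$ and weights $\omega\in\R^N$, and it wants the vector $\sum_i\omega_i\nabla f_i(y)$. It maintains a vector $u_1$ and a set $H\subseteq\{2,\dots,N\}$ of \emph{holders}. Each holder $h$ has a \emph{share} $u_h\in\R^d$, and
\begin{equation}
\label{eq:inv}
u_1+\sum_{h\in H}u_h=\sum_{i=1}^N\omega_i\nabla f_i(y).
\end{equation}
The root does not know the shares. It knows, for each holder $h$, an \emph{instruction} from which $h$ can compute $u_h$. Initially $H=\{i\ge2:\omega_i\ne0\}$, $u_i=\omega_i\nabla f_i(y)$, and the instruction for $h$ is the number $\omega_h$.

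The root runs \emph{phases} until $H$ is empty. Phases are numbered consecutively, also across different sums. Within a phase, a \emph{packet} is a pair $\big(\gamma,\sum_{h\in H}\gamma_hu_h\big)$, and $\gamma\in\R^H$ is its \emph{label}. A linear combination of packets is a packet. A phase proceeds as follows.

\begin{enumerate}
\item \emph{Join.} The root joins at once. Any other node joins when it first receives a message of the phase, and it processes that message as in step~3. A node takes part only in the latest phase that it has heard of, but it retains its buffers from earlier phases. On joining, node $i$ creates an empty \emph{table} and a \emph{buffer}. The buffer contains the packet $(e_i,u_i)$ if $i\in H$, and is empty otherwise.

\item \emph{Send.} In every round, each node that has joined broadcasts the phase number, $y$, the list of holders with their instructions, its table, and one packet. This packet is a linear combination of the packets in its buffer, with fresh independent standard Gaussian coefficients.

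\item \emph{Receive.} Suppose that in round $t$ node $i$ receives from $j$ a packet with label $\gamma$. It stores the packet in its buffer. It adds to its table all records in the table of $j$, and the new \emph{record} $(j,i,t,\gamma)$, whose \emph{sender} is $j$ and whose \emph{receiver} is $i$. It then deletes the records with sender $i$. For every other sender, it keeps only the record with the latest round, breaking ties by the smallest receiver.

\item \emph{Stop.} Let $S$ be the set of holders that appear as senders in the root's table. The phase ends after the first round in which $|S|\ge|H|/2$.

\item \emph{Regroup.} The root performs the following computation on its table, without communication. It places a \emph{marker} with label $e_h$ on each $h\in S$. It then visits the records $(j,j',t,\gamma)$ in order of increasing $t$, breaking ties by $j$. If $j$ carries exactly one marker, that marker moves to $j'$ and takes the label $\gamma$. Otherwise nothing moves.

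Let $\gamma^1,\dots,\gamma^{|S|}$ be the final labels. The root solves
\begin{equation}
\label{eq:solve}
\sum_{r=1}^{|S|}c_r\gamma^r=\sum_{h\in S}e_h
\end{equation}
for the numbers $c_r$. For each node $i$ that carries markers, let $\beta^i$ be the sum of $c_r\gamma^r$ over those markers, and let $u_i':=\sum_{h\in H}\beta_h^iu_h$.

The root removes $S$ from $H$. If it carries markers itself, it adds $u_1'$ to $u_1$. Every other node $i$ that carries markers becomes a holder with share $u_i'$. Its instruction consists of $\beta^i$ and the phase number. Holders outside $S$ keep their shares and instructions.
\end{enumerate}

A message contains two $d$-dimensional vectors: $y$ and the second component of one packet. The rest is a header of $O(N^2)$ numbers. The header is determined by the weights $\omega$, the link history, and the Gaussian coefficients, so it carries no gradient information.

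\textbf{The D--NS algorithm}. The root runs the following iteration, with $\alpha=1/(16\bL)$. For $k\ge2$, let $m_k$ be the largest power of two that divides $k-1$. Thus $m_2,m_3,\ldots=1,2,1,4,1,2,1,8,\dots$

\begin{enumerate}
\item Set $y(0)=y(1)=0$, and compute $s(0)=s(1)=\frac1N\nabla f(0)$ by one coded sum. Set $k=2$.
\item Set $y(k)=\cM_{k-1}(y,s)$. If this is the last iteration, flood $y(k)$ to the nodes and stop.
\item Draw $b_k:=18m_k^8$ independent node indices with probabilities $p_i:=L_i/(N\bL)$. If $i$ is drawn $b_{k,i}>0$ times, set $\omega_i=b_{k,i}/(b_kNp_i)$; otherwise set $\omega_i=0$. By two coded sums, compute
\begin{equation}
\label{eq:est}
s(k)=s(k-m_k)+\sum_{i=1}^N\omega_i\nabla f_i(y(k))-\sum_{i=1}^N\omega_i\nabla f_i(y(k-m_k)).
\end{equation}
\item Increase $k$ by one and return to step~2.
\end{enumerate}

Step~3 needs only the multinomial counts $b_{k,i}$. No step uses any statistic of the network.

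\subsection{Convergence rate and lower bound}
\label{sub:NSrate}

\begin{theorem}
\label{thm:sum}
Under Assumption~\ref{as:net}, consider a coded sum with at most $b\ge1$ nonzero weights.

(a) Almost surely, every step is well defined, and the root obtains the exact sum after at most $1+\log_{4/3}b$ phases.

(b) Conditionally on the history up to round $t$, a phase that is in progress after round $t$ ends within the next $\lfloor8D\rfloor$ rounds with probability at least $1/2$.
\end{theorem}

\begin{theorem}
\label{thm:NS}
Consider D--NS under Assumptions~\ref{as:net}--\ref{as:cost}.

(a) For all $k\ge1$,
\begin{equation}
\label{eq:NSrate}
\E\,\gap(y(k))\le\frac{33\bL R^2}{k(k+1)} .
\end{equation}
Computing $y(k)$ and delivering it to any given node takes at most $2k$ gradient evaluations per node and, in expectation, at most $16D(61k+4\log N)$ rounds.

(b) Given a budget of $\K\ge3200D\lceil\log N\rceil$ rounds, let $k=\lfloor\K/(3200D)\rfloor$ be the last iteration. Let node $i$ output $x_i=y(k)$ if it has received this vector by round $\K$, and $x_i=0$ otherwise. Then, at every node,
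\[
\E\,\gap(x_i)\le C\,\frac{\bL R^2D^2}{\K^2},\qquad C:=7\cdot10^8 .
\]
\end{theorem}

We have not tried to optimize $C$.

The lower bound concerns \emph{linear-span methods}, the class used in~\cite{Scaman,Kovalev,YK}. Each node has a memory, which is a subspace of $\R^d$ and is initially $\{0\}$. Between rounds, node $i$ may enlarge its memory by $\nabla f_i(x)$ for any $x$ in it, as often as it likes. In a round, it may enlarge its memory by the entire memories of its current neighbors. Its estimate must lie in its memory. Scalar coefficients may depend on anything, including future links. The class contains mD--NG, mD--NC, D--NT, and D--NS.

\begin{theorem}
\label{thm:lower}
Let Assumption~\ref{as:net} hold, and fix $\bL,R>0$ and nonempty disjoint sets of nodes $\cA,\cB$. Let $\K\ge2D(\cA,\cB)$ and $d\ge3\K/D(\cA,\cB)$. There are costs with bounded gradients that satisfy Assumptions~\ref{as:sol} and~\ref{as:cost}, with
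\[
L_i=\frac{N\bL}{2|\cA|}\ \text{on }\cA,\qquad L_i=\frac{N\bL}{2|\cB|}\ \text{on }\cB,\qquad L_i=0\ \text{elsewhere},
\]
such that, for every linear-span method, the estimate $x_i$ of every node after $\K$ rounds satisfies
\[
\E\,\gap(x_i)\ge\frac{\bL R^2D(\cA,\cB)^2}{144\,\K^2}.
\]
\end{theorem}

For a given network, let $\gap^\star(\K)$ be the infimum, over linear-span methods, of the worst-case value of $\max_i\E\,\gap(x_i)$ after $\K$ rounds. The worst case is over all dimensions and all costs that satisfy Assumptions~\ref{as:sol} and~\ref{as:cost} with the given $\bL$ and $R$. Apply Theorem~\ref{thm:lower} to two single nodes that attain $D$. Together with Theorem~\ref{thm:NS}(b), this gives our main result.

\begin{corollary}
\label{cor:main}
For every network that satisfies Assumption~\ref{as:net} and every $\K\ge3200D\lceil\log N\rceil$,
\[
\frac1{144}\,\frac{\bL R^2D^2}{\K^2}\le\gap^\star(\K)\le C\,\frac{\bL R^2D^2}{\K^2}.
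\]
\end{corollary}

\section{Proofs of Theorems~\ref{thm:sum}, \ref{thm:NS}, and~\ref{thm:lower}}
\label{sec:proofNS}

\subsection{Proof of Theorem~\ref{thm:sum}}

Consider one phase. Steps~1--3 prove part (a), and Step~4 proves part (b).

\textbf{Step 1. The root's table is a tree}. For a node $i$ that has joined, let $V_i$ consist of $i$ and the senders in its table. When $i$ receives a message from $j$, the set $V_i$ becomes $V_i\cup V_j$. We claim that the following hold throughout the phase.
\begin{itemize}
\item[(i)] Every label in the buffer or the table of $i$ vanishes outside $V_i$.
\item[(ii)] If $(j,j',t,\gamma)$ is in the table of $i$ and $j'\ne i$, then this table also has a record with sender $j'$ and a round later than $t$.
\end{itemize}
Both hold on joining, and (i) is preserved by the update of $V_i$. For (ii), suppose that $i$ receives from $j$ in round $t$. The records copied from $j$ have rounds earlier than $t$. Those with receiver $j$ are followed by the new record $(j,i,t,\gamma)$, and the others are followed by records of the table of $j$. Deleting the records with sender $i$ preserves (ii), because a record with receiver $i$ needs no successor. Keeping only the latest record of each sender also preserves (ii).

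By (ii), the root's records form a tree directed toward the root, and rounds strictly increase along every path. By (i), all labels in the root's table lie in $\R^S$, which we view as a subspace of $\R^H$.

In the regrouping, the record of $j$ is visited after the records of all its children. Thus no marker reaches $j$ after this visit, and in the end every node other than the root carries either no marker or at least two. Furthermore, the label of a marker is always the label of a packet in the buffer of the node that carries it. If the marker leaves $j$ along a record with round $t$, then this packet was in the buffer of $j$ before round $t$.

\textbf{Step 2. The labels remain a basis}. Condition on the whole link sequence and on everything that precedes the phase. This determines the end of the phase, the set $S$, all records except for their labels, and hence all moves of the markers. The Gaussian coefficients of the phase remain independent.

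The marker labels are initially a basis of $\R^S$. Suppose that they are a basis just before a move along the record $(j,j',t,\gamma)$. Condition further on all Gaussian coefficients of rounds up to $t$, except those drawn by $j$ in round $t$. This fixes the current marker labels and the buffer from which $j$ forms its packet.

Let $\gamma^0$ be the label of the moving marker, and let $U$ be the span of the other marker labels, so that $\gamma^0\notin U$. By Step~1, $\gamma=\eta\gamma^0+\gamma'$, where $\eta$ is a standard Gaussian variable independent of $\gamma'$. Given $\gamma'$, at most one value of $\eta$ puts $\gamma$ in $U$. Hence the labels are almost surely still linearly independent after the move. By induction, the final labels are almost surely a basis of $\R^S$, and~\eqref{eq:solve} has a unique solution.

\textbf{Step 3. Progress}. Each $\beta^i$ is a linear combination of labels in the buffer of $i$. Node $i$ can therefore compute $u_i'$ from its instruction and that buffer. By~\eqref{eq:solve}, $\sum_iu_i'=\sum_{h\in S}u_h$. Holders outside $S$ are not in the tree, so no node ends up with two shares. Thus~\eqref{eq:inv} is preserved.

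Each new holder carries at least two of the $|S|$ markers. The number of holders after the phase is therefore at most
\[
|H|-|S|+\frac{|S|}2\le\frac34|H| .
\]
After $1+\lfloor\log_{4/3}b\rfloor$ phases, this number is less than one. Then $u_1$ is the required sum.

\textbf{Step 4. Duration}. Condition on the history up to round $t$. For $h\in H$, start a flood from the root after round $t$, and start a flood from $h$ when the first flood reaches $h$. Let $T_h$ be the total number of rounds until the second flood reaches the root. The rounds are i.i.d., so $\E T_h\le2D$ and $\Prob(T_h>8D)\le1/4$.

While the phase lasts, the first flood makes $h$ join, and every node $i$ reached by the second flood has $h\in V_i$. So, if the phase has not ended by round $t+\lfloor8D\rfloor$, more than half of the holders have $T_h>8D$. The expected fraction of such holders is at most $1/4$. By Markov's inequality, this event has probability at most $1/2$. This proves Theorem~\ref{thm:sum}.

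\subsection{Proof of Theorem~\ref{thm:NS}}

The sums are almost surely exact, so the iterates depend only on the sampled indices. Steps~1--3 prove~\eqref{eq:NSrate} at an iteration $n$, and Step~4 counts rounds.

\textbf{Step 1. The basic inequality}. Let $g_k:=\nabla\gap(y_k)$, $\varepsilon_k:=s_k-g_k$, and
\[
\delta_k^2:=\sum_{i:\,p_i>0}p_i\left\|\frac{\nabla f_i(y_k)-\nabla f_i(y_{k-1})}{Np_i}\right\|^2
=\frac{\bL}N\sum_{i:\,L_i>0}\frac{\|\nabla f_i(y_k)-\nabla f_i(y_{k-1})\|^2}{L_i}.
\]
Nodes with $L_i=0$ have constant gradients. By Jensen's inequality, $\|g_k-g_{k-1}\|^2\le\delta_k^2$. By convexity and by~\eqref{eq:coco} applied to each $f_i$, the hypotheses of Lemma~\ref{lem:mom} hold with $\phi_k=\gap(y_k)$ and $\rho_k=-\delta_k^2/(2\bL)$. By~\eqref{eq:weights}, $A_{k-1}\rho_k\le-4a_k^2\delta_k^2$. Since $\|s_k-s_{k-1}\|^2\le2\delta_k^2+2\|\varepsilon_k-\varepsilon_{k-1}\|^2$, inequality~\eqref{eq:mom} gives
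\begin{equation}
\label{eq:basic}
A_n\E\,\gap(y_n)\le\frac{33}{64}R^2-2\sum_{k=2}^na_k^2\E\delta_k^2-\frac14\sum_{k=2}^n\E\|w_k-w_{k-1}\|^2+Q_1+Q_2,
\end{equation}
where
\[
Q_1:=2\sum_{k=2}^na_k^2\E\|\varepsilon_k-\varepsilon_{k-1}\|^2,\qquad Q_2:=-\sum_{k=2}^na_k\E\ip{\varepsilon_k}{w_k-x^\star}.
\]

\textbf{Step 2. Structure of the error}. For $j\ge2$, let $\xi_j:=\varepsilon_j-\varepsilon_{j-m_j}$. This is the sampling error made in~\eqref{eq:est} at iteration $j$. The earlier samples determine $y_1,\dots,y_j$, and hence $w_j$. Given those samples, $\xi_j$ is a centered average of $b_j$ independent terms. In particular, the $\xi_j$ are orthogonal in mean square. Writing a gradient difference over $m_j$ iterations as a sum of $m_j$ increments and using the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:var}
\E\|\xi_j\|^2\le\frac{m_j}{b_j}\sum_{r\in J_j}\E\delta_r^2,\qquad J_j:=\{j-m_j+1,\dots,j\}\subseteq\{2,\dots,j\}.
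\end{equation}
Passing from $k-1$ to $k-m_k-1$ clears the lowest nonzero binary digit. The positive integers obtained from $k-1$ by doing this zero or more times are exactly the numbers $j-1$ with $j\le k<j+m_j$. Since $\varepsilon_1=0$,
\begin{equation}
\label{eq:tree}
\varepsilon_k=\sum_{j\ge2:\ k\in I_j}\xi_j,\qquad I_j:=\{j,\dots,j+m_j-1\}.
\end{equation}
Indices $j$ with the same value $m_j=m$ are at least $2m$ apart. Their intervals $I_j$ are therefore disjoint, and so are their intervals $J_j$. Summing over $m=1,2,4,\dots$, we have for every $r$
\begin{equation}
\label{eq:overlap}
\sum_{j:\,r\in I_j}\frac1{m_j}\le2,\qquad\sum_{j:\,r\in J_j}\frac1{m_j}\le2 .
\end{equation}

\textbf{Step 3. Absorbing the error}. Since $m_j<j$, we have $a_k\le2a_j$ whenever $k\le j+m_j$. By~\eqref{eq:tree}, $\xi_j$ occurs in $\varepsilon_k-\varepsilon_{k-1}$ only for $k=j$ and $k=j+m_j$. By orthogonality,
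\[
Q_1\le10\sum_{j=2}^na_j^2\E\|\xi_j\|^2 .
\]
Next, $\E\ip{\xi_j}{w_j-x^\star}=0$, so
\[
Q_2=-\sum_{j=2}^n\ \sum_{k\in I_j,\,k\le n}a_k\E\ip{\xi_j}{w_k-w_j}.
\]
Let $U_j:=\sum_{r\in I_j,\,r\le n}\|w_r-w_{r-1}\|^2$. In the inner sum, $\|w_k-w_j\|\le\sqrt{m_jU_j}$. The contribution of $j$ to $Q_2$ is thus at most
\[
\E\Big[2a_jm_j^{3/2}\|\xi_j\|\sqrt{U_j}\Big]\le8m_j^4a_j^2\E\|\xi_j\|^2+\frac{\E U_j}{8m_j}.
\]
With the first inequality in~\eqref{eq:overlap}, we obtain
\begin{equation}
\label{eq:Q}
Q_1+Q_2\le18\sum_{j=2}^nm_j^4a_j^2\E\|\xi_j\|^2+\frac14\sum_{r=2}^n\E\|w_r-w_{r-1}\|^2 .
\end{equation}
For $r\in J_j$, we have $j\le r+m_j-1\le m_jr$, so $a_j\le m_ja_r$. By~\eqref{eq:var}, the choice $b_j=18m_j^8$, and~\eqref{eq:overlap},
\[
18\sum_{j=2}^nm_j^4a_j^2\E\|\xi_j\|^2\le\sum_{j=2}^n\frac1{m_j}\sum_{r\in J_j}a_r^2\E\delta_r^2\le2\sum_{r=2}^na_r^2\E\delta_r^2 .
\]
Hence the two negative sums in~\eqref{eq:basic} cancel the bound~\eqref{eq:Q}, and $A_n\E\,\gap(y_n)\le33R^2/64$. As $A_n=n(n+1)/(64\bL)$, this is~\eqref{eq:NSrate}.

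\textbf{Step 4. Counting rounds}. The case $k=1$ needs no communication, so let $k\ge2$. A node evaluates at most one gradient per coded sum, hence at most $2k$ in total. Fix a node $i$, and count the delivery of $y(k)$ to $i$ as one more phase. By Markov's inequality, the conclusion of Theorem~\ref{thm:sum}(b) holds for this phase too.

By Theorem~\ref{thm:sum}(a), iteration $j$ uses at most $2(1+\log_{4/3}b_j)\le22.2+38.6\log_2m_j$ phases. Also,
\[
\sum_{j=2}^{k-1}\log_2m_j=\sum_{l\ge1}\left\lfloor\frac{k-2}{2^l}\right\rfloor\le k-2 .
\]
Including the initial sum and the delivery, the number of phases is at most
\[
61(k-2)+2+\log_{4/3}N\le61k+4\log N .
\]
By Theorem~\ref{thm:sum}(b), each phase has conditional expected length at most $16D$. This completes part (a).

In part (b), $k\ge\log N$, so there are at most $P:=65k$ phases. The budget covers $6P$ blocks of $\lfloor8D\rfloor$ rounds. Let $X_l=1$ if a phase ends in block $l$ or if all phases have ended before it, and $X_l=0$ otherwise. Given the past, the expectation of $2^{-X_l}$ is at most $3/4$. The probability that node $i$ has not received $y(k)$ is therefore at most
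\[
\Prob\Big(\sum_{l=1}^{6P}X_l<P\Big)\le2^P(3/4)^{6P}\le e^{-P}.
\]
Since $\gap\ge0$ and $\gap(0)\le\bL R^2/2$,
\[
\E\,\gap(x_i)\le\frac{33\bL R^2}{k(k+1)}+\frac{\bL R^2}2e^{-65k}\le\frac{68\bL R^2}{(k+1)^2}\le68\cdot3200^2\,\frac{\bL R^2D^2}{\K^2}.
\]
This proves Theorem~\ref{thm:NS}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Write $\delta:=D(\cA,\cB)$ and $n:=\lceil2\K/\delta\rceil+1$. Then $5\le n\le3\K/\delta\le d$.

\textbf{Step 1. The costs}. Let $c:=R/\sqrt n$. Let $\psi$ be the Huber loss, with $\psi(z)=z^2/2$ for $|z|\le c$ and $\psi(z)=c|z|-c^2/2$ otherwise. Denote the coordinates of $x$ by $x^1,\dots,x^d$, and set $x^0:=c$. Call $\psi(x^l-x^{l-1})$ \emph{term $l$}, for $l=1,\dots,n$. The nodes of $\cA$ own the odd terms and those of $\cB$ own the even terms:
\[
f_i(x):=\frac{N\bL}{4|\cA|}\sum_{l\text{ odd}}\psi(x^l-x^{l-1})\quad(i\in\cA),\qquad
f_i(x):=\frac{N\bL}{4|\cB|}\sum_{l\text{ even}}\psi(x^l-x^{l-1})\quad(i\in\cB).
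\]
All other costs are zero. These functions are convex and have bounded gradients. Each term has a $2$-Lipschitz gradient, and terms of the same parity involve disjoint coordinates. This gives the stated constants $L_i$.

The point $x^\star=c(e_1+\dots+e_n)$ has norm $R$ and cost zero, so it is a minimizer. If $x^n=0$, the $n$ differences $x^l-x^{l-1}$ sum to $-c$, and Jensen's inequality gives
\begin{equation}
\label{eq:hard}
\gap(x)\ge\frac{\bL}4\,n\,\psi(c/n)=\frac{\bL R^2}{8n^2}.
\end{equation}

\textbf{Step 2. Each coordinate needs a crossing}. Let $E_l:=\operatorname{span}(e_1,\dots,e_l)$ and $E_0:=\{0\}$. If $x\in E_{l-1}$ and node $i$ does not own term $l$, then $\nabla f_i(x)\in E_{l-1}$.

Set $t_1:=0$. Let $t_{l+1}$ be the round in which a flood, started after round $t_l$ from the owners of term $l$, first reaches an owner of term $l+1$. We claim that all memories lie in $E_{l-1}$ until the local computations that follow round $t_l$.

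This is true for $l=1$. Suppose that it is true for $l$, and follow the flood until the messages of round $t_{l+1}$ are delivered. Nodes outside the flood do not own term $l$ and have received nothing from the flood, so their memories stay in $E_{l-1}$. Nodes that compute while inside the flood do not own term $l+1$, so all memories stay in $E_l$. This proves the claim for $l+1$. In particular, if $t_n>\K$, then every estimate after $\K$ rounds satisfies~\eqref{eq:hard}.

\textbf{Step 3. Crossings take time}. The $t_l$ are stopping times and the rounds are i.i.d. By Lemma~\ref{lem:flood}, $t_n$ is thus a sum of $n-1$ independent variables, each with mean $\delta$ and variance at most $\delta^2$. Since $\K\le(n-1)\delta/2$, Cantelli's inequality gives
\[
\Prob(t_n\le\K)\le\frac{(n-1)\delta^2}{(n-1)\delta^2+(n-1)^2\delta^2/4}=\frac4{n+3}\le\frac12 .
\]
Hence $\E\,\gap(x_i)\ge\bL R^2/(16n^2)\ge\bL R^2\delta^2/(144\K^2)$. This proves Theorem~\ref{thm:lower}.

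\section{Discussion and extensions}
\label{sec:disc}

We compare the two network parameters, extend D--NS to strongly convex costs, and describe what the results leave open.

\textbf{Flooding time and spectral parameters}. Run~\eqref{eq:mix} from the input $e_i\in\R^N$. Until the flood from $i$ reaches $j$, the $j$th entry of $u$ is zero, while the average of the entries is $1/N$. Lemma~\ref{lem:mix} and Markov's inequality give $\Prob(T(\{i\},\{j\})>t)\le2N^2e^{-t/\kappa}$. Summing the minimum of this bound and one over $t$, we get $D=O(\kappa\log N)$. So $D$ never exceeds $\kappa$ by more than a logarithmic factor. Section~\ref{sec:ex} shows that it can be smaller by a factor of order $\sqrt N$, for every choice of weights.

\textbf{Strong convexity}. If $f/N$ is $\mu$-strongly convex, then~\eqref{eq:NSrate} gives $\E\|y(k)-x^\star\|^2\le66\bL\|x^\star\|^2/(\mu k^2)$. Restarting D--NS from its last iterate every $\lceil12\sqrt{\bL/\mu}\rceil$ iterations therefore halves the mean square distance to $x^\star$ each time. Reducing it by a factor $\epsilon\le1/2$ takes $O\big(D(\sqrt{\bL/\mu}+\log N)\log(1/\epsilon)\big)$ rounds in expectation.

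\textbf{Equal Lipschitz constants}. Our upper bounds apply to the class $L_i\equiv L$ of~\cite{JXM}. On this smaller class, Theorem~\ref{thm:lower} matches Theorem~\ref{thm:NS} whenever there are two sets of $\Omega(N)$ nodes with $D(\cA,\cB)=\Omega(D)$. Some such condition is necessary. On a static expander of bounded degree with uniform weights, $D=\Theta(\log N)$ and $\kappa=O(1)$. If $s(1)$ is averaged exactly along a spanning tree, the proof of Theorem~\ref{thm:NT} applies with $\sigma=0$ and gives the rate $O(LR^2/\K^2)$, without the factor $D^2$. Thus Corollary~\ref{cor:main} would be false for the class $L_i\equiv L$. We do not determine the optimal network factor of that class on every network.

\textbf{Headers and arithmetic}. We do not know whether the rate of Theorem~\ref{thm:NS} can be attained with much smaller headers. For small $d$, D--NT is the appropriate method. As in~\cite{JXM}, our analysis assumes exact real arithmetic, and the system~\eqref{eq:solve} may be poorly conditioned. The summation protocol also works over a finite field with $q$ elements and uniform coefficients. In Step~2 of the proof of Theorem~\ref{thm:sum}, each move then fails with probability at most $1/q$. A phase thus fails with probability at most $N/q$, and the root can detect this and repeat it. We have not analyzed the effect of quantizing the gradients.

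\section{Examples}
\label{sec:ex}

We evaluate the bounds analytically on two families of networks.

\textbf{A path with outages}. Take a path on $N=3n$ nodes. In each round, with probability $p$ all links are online with weight $1/3$, and otherwise none is. Then
\[
\nu=\frac1p,\qquad\lambda=\frac p3\Big(1-\cos\frac\pi N\Big),\qquad\kappa=\Theta(N/p).
\]
Let $\cA$ and $\cB$ be the two outer thirds. Then $D(\cA,\cB)=(n+1)/p=\Theta(\kappa)$. The costs of Theorem~\ref{thm:lower} have $L=3\bL/2$ and $\zeta\le LR$, they satisfy all assumptions of~\cite{JXM}, and they force a gap $\Omega(LR^2\kappa^2/\K^2)$.

As $n$ and $p$ vary, the pair $(\nu,\lambda)$ covers the whole range $1\le\nu\le1/\lambda$, up to constant factors. The factor $\kappa^2$ in the rate of D--NT is therefore optimal throughout this range. For $N=3$, we have $1-\bmu^2=5p/9$. Hence, among bounds that describe the network by $\bmu$ alone, the optimal order is $LR^2/((1-\bmu)\K)^2$, and D--NT attains it.

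\textbf{Two clusters with unreliable bridges}. Split $N=2n$ nodes into clusters $\cA$ and $\cB$ of equal size. Links inside a cluster are always online. Each of the $n^2$ links between the clusters is online independently with probability $p/n^2$, where $0<p\le1$. The probability that some such link is online lies between $p/2$ and $p$. Thus $D\le2+2/p$ and $D(\cA,\cB)\ge1/p$. By Theorems~\ref{thm:NS} and~\ref{thm:lower}, for small $\epsilon$ the optimal number of rounds is
\[
\Theta\Big(\frac1p\sqrt{LR^2/\epsilon}\Big),
\]
even on the class $L_i\equiv L$.

Now take any weights. Let $v$ equal $1$ on $\cA$ and $-1$ on $\cB$, and let $X:=v^\top Z(t)v=2\sum_{i\in\cA,\,j\in\cB}W_{ij}(t)$. Then $\E X\le2p$, so $\lambda\le2p/N$. The Cauchy--Schwarz inequality gives $X^2\le(v^\top\bZ v)(v^\top Z(t)\bZ^+Z(t)v)$, and hence $\E X^2\le\nu(\E X)^2$. Since $\Prob(X>0)\le p$, we also have $(\E X)^2\le p\,\E X^2$. Therefore $\nu\ge1/p$, and with Lemma~\ref{lem:param},
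\[
\kappa\ge\frac{\sqrt{N/2}}p,\qquad\frac1{1-\bmu}\ge\frac N{8p}.
\]
So the accelerated spectral bound exceeds the optimal number of rounds by a factor $\Omega(\sqrt N)$, and a bound linear in $1/(1-\bmu)$ exceeds it by a factor $\Omega(N)$. A fixed spanning tree does no better: it waits $N^2/(4p)$ rounds on average for each of its links between the clusters.

\section{Conclusion}
\label{sec:concl}

On every i.i.d.\ random network that is connected on average, the optimal rate of linear-span methods for smooth convex costs with average Lipschitz constant $\bL$ is $\Theta(\bL R^2D^2/\K^2)$, where $D$ is the largest expected flooding time between two nodes. D--NS attains this rate after $O(D\log N)$ initial rounds, with two vectors and an $O(N^2)$ header per message and without bounded gradients. When only multiplication by the weight matrices is available, D--NT attains $O(LR^2\kappa^2/\K^2)$ after logarithmically many extra mixings, and this dependence on $\kappa$ cannot be improved.

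\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:param}}

Write $Z=Z(t)$ and $W=W(t)$. Since $\E[Z\bZ^+Z]-\bZ=\E[(Z-\bZ)\bZ^+(Z-\bZ)]\succeq0$, we have $\nu\ge1$. Since $Z\bZ^+Z\preceq Z^2/\lambda\preceq Z/\lambda$, we have $\nu\le1/\lambda$. Next, $I-W^2\preceq2(I-W)=4Z$. Taking expectations and evaluating at a unit eigenvector of $\bZ$ for $\lambda$ gives $1-\bmu^2\le4\lambda$.

With independent links, $Z=\sum_l\eta_lq_lq_l^\top$, where the $q_l$ are fixed vectors and the $\eta_l$ are independent Bernoulli variables with means $p_l\ge p$. From $p_lq_lq_l^\top\preceq\bZ$ we get $p_l\,q_l^\top\bZ^+q_l\le1$. Hence
\[
\E[Z\bZ^+Z]=\bZ+\sum_lp_l(1-p_l)\big(q_l^\top\bZ^+q_l\big)q_lq_l^\top\preceq\bZ+\sum_l(1-p_l)q_lq_l^\top=\sum_lq_lq_l^\top\preceq\frac{\bZ}p .
\]

\subsection{Proof of Lemma~\ref{lem:mix}}

We follow the Lyapunov argument of~\cite{Gower}. The update~\eqref{eq:mix} is linear, fixes $u=v=\one$, and preserves orthogonality to $\one$. This gives $\cW\one=\one$ and $\one^\top\cW=\one^\top$. It also shows that it suffices to treat single columns $u,v\in\R^N$ orthogonal to $\one$.

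Let $\Psi(u,v):=\|u\|^2+\lambda v^\top\bZ^+v$ and $r:=(1-\theta)v+\theta\chi$. Condition on $u$ and $v$. Using $Z^2\preceq Z$, the definition of $\nu$, and $\theta^2\nu=\lambda$,
\begin{align*}
\E\|u^+\|^2&\le\|\chi\|^2-\chi^\top\bZ\chi,\\
\lambda\,\E\big[(v^+)^\top\bZ^+v^+\big]&\le\lambda r^\top\bZ^+r-2\theta\,r^\top\chi+\chi^\top\bZ\chi .
\end{align*}
By convexity, $\lambda r^\top\bZ^+r\le(1-\theta)\lambda v^\top\bZ^+v+\theta\|\chi\|^2$. The definition of $\chi$ gives $\theta r=\chi-(1-\theta)u$, so
\[
-2\theta\,r^\top\chi\le-2\|\chi\|^2+(1-\theta)\big(\|u\|^2+\|\chi\|^2\big).
\]
When these inequalities are added, all terms in $\chi$ cancel, and $\E\Psi(u^+,v^+)\le(1-\theta)\Psi(u,v)$. Initially, $\Psi(u_0,u_0)\le2\|u_0\|^2$. After $t$ updates, therefore, $\E\|u\|^2\le2e^{-t/\kappa}\|u_0\|^2$. The last claim follows from $2e^{-6}<1/144$.

\end{document}
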